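\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,cite}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Relation between the Cone and Radon Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The cone transform, which models the data of a Compton camera, integrates a function on $\R^n$ over circular cones. Terzioglu proved that its sine-weighted average over the opening angle equals the cosine-weighted average of the Radon transform over the hyperplanes through the vertex. We prove this in a few lines, for all $n\ge2$ at once. The two weights are the Jacobians of the projection along the axis of the cone, and along each line parallel to the axis, cones and hyperplanes sweep out the same measure. Only the area formula for a graph and Fubini's theorem are needed. We also give complete derivations of the two inversion theorems that rest on this relation.
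\end{abstract}

\section{Introduction}
A \emph{Compton camera} does not record the direction from which a $\gamma$-photon arrives. It records a circular cone of possible directions, with vertex at the detection site. Its data are therefore modeled by the \emph{cone transform}, which integrates the source density over such cones. The survey \cite{TKK} describes the physics and the applications.

A natural way to invert this transform is to convert cone integrals into hyperplane integrals. In three dimensions, conversions of this kind were found in \cite{Basko,Smith}. The paper \cite{Ter15} gives one that works in every dimension and uses all cones with a given vertex. Its central result is an integral relation between the cone and Radon transforms \cite[Theorem 5]{Ter15}. From it follow a formula of filtered backprojection type \cite[Theorem 8]{Ter15} and formulas for the Radon data in terms of the cone data \cite[Theorem 14]{Ter15}. Algorithms based on the relation are developed in \cite{KT16}. Weighted transforms and further identities are studied in \cite{KT17,Pal,Ter19,Ter20,Ter23}.

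The proof of the relation in \cite{Ter15} takes several pages and treats $n=2$ separately. For $n\ge3$, it applies a spherical mean identity for the Radon transform to each slice orthogonal to the axis. This yields a one-parameter family of auxiliary relations, which is then integrated in the parameter. The same slicing method has recently been applied to cylinders \cite{JT}.

The shortest alternative that we can assemble from the literature goes through the sphere. In polar coordinates at the vertex, the cone side becomes the sine transform of a weighted divergent beam transform \cite[Section 3.2]{KT17}, and the Radon data become a multiple of its Funk transform. One then needs the factorization of the sine transform into the cosine and Funk transforms \cite[Theorem 5.5]{Rubin15}, \cite[Section 3]{Rubin22}, which is the desired relation in spherical form. It can be proved with spherical harmonics, or by establishing the self-adjointness of the Funk transform and computing the Funk transform of the cosine kernel. Finally, the constants have to be reconciled.

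Here we project along the axis instead. The weights then disappear, no auxiliary transform arises, and no integral has to be evaluated. What remains is the classical fact that the ratio of two coordinates of a random point on the sphere is the cotangent of a uniform angle, that is, a Cauchy variable (see \cite{Feller}, and \cite[Section 3.1]{BBT} for a version for random subspaces). Writing hyperplanes as graphs is also standard. Our contribution is the observation that these two devices already prove the relation.

Section \ref{S:def} fixes the notation. Section \ref{S:rel} contains the whole proof of the relation. The remaining sections concern its consequences: the two inversion theorems are derived in Sections \ref{S:inv} and \ref{S:cos}, and a lemma used for the second one is proved in Section \ref{S:aux}.

\section{Definitions of the Cone and Radon Transforms}\label{S:def}
Let $n\ge2$. For a vertex $u\in\R^n$, an axis $\beta\in S^{n-1}$ and an opening angle $\psi\in(0,\pi)$, the \emph{cone transform} of $f$ is
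$$
Cf(u,\beta,\psi)=\int\limits_{(x-u)\cdot\beta=|x-u|\cos\psi}f(x)\,dS(x).
$$
For $\omega\in S^{n-1}$ and $s\in\R$, the \emph{Radon transform} of $f$ is
$$
Rf(\omega,s)=\int\limits_{x\cdot\omega=s}f(x)\,dS(x).
$$
Here $dS$ is the surface measure. Integrals over $S^{n-1}$ are also taken with respect to the surface measure, whose total mass is $|S^{n-1}|=2\pi^{n/2}/\Gamma(\frac n2)$.

\section{The Integral Relation}\label{S:rel}
\begin{theorem}[{\cite[Theorem 5]{Ter15}}]\label{T:main}
If $f\in\mathcal S(\R^n)$, $u\in\R^n$ and $\beta\in S^{n-1}$, then
\begin{equation}\label{main}
\frac1\pi\int\limits_0^\pi Cf(u,\beta,\psi)\sin\psi\,d\psi
=\frac1{|S^{n-1}|}\int\limits_{S^{n-1}}Rf(\omega,\omega\cdot u)\,|\omega\cdot\beta|\,d\omega .
\end{equation}
\end{theorem}

\begin{proof}
Write $x=u+y+t\beta$ with $y\in\beta^\perp$ and $t\in\R$. The cone is the graph $t=|y|\cot\psi$. If $\omega\cdot\beta\neq0$, the hyperplane through $u$ with normal $\omega$ is the graph $t=-(\omega\cdot y)/(\omega\cdot\beta)$. The area elements $\sqrt{1+|\nabla t|^2}\,dy$ of these graphs are $dy/\sin\psi$ and $dy/|\omega\cdot\beta|$. Hence
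\begin{align}
Cf(u,\beta,\psi)\sin\psi&=\int\limits_{\beta^\perp}f\big(u+y+(|y|\cot\psi)\,\beta\big)\,dy,\label{cone}\\
Rf(\omega,\omega\cdot u)\,|\omega\cdot\beta|&=\int\limits_{\beta^\perp}f\Big(u+y-\frac{\omega\cdot y}{\omega\cdot\beta}\,\beta\Big)\,dy.\label{plane}
\end{align}
Both integrands are $O((1+|y|)^{-n})$, uniformly in $\psi$ and $\omega$. By Fubini's theorem, it suffices to show that they have the same average for each fixed $y\ne0$.

Project $\omega$ onto the plane with orthonormal basis $-y/|y|$, $\beta$, and let $(\rho\cos\theta,\rho\sin\theta)$ be the coordinates of the projection. Then
$$
-\frac{\omega\cdot y}{\omega\cdot\beta}=|y|\cot\theta .
$$
Rotations in this plane preserve $d\omega$ and shift $\theta$. So, when $\omega$ is uniformly distributed on $S^{n-1}$, the angle $\psi=\theta \bmod \pi$ is uniformly distributed on $(0,\pi)$. Since $\cot\theta=\cot\psi$, the two averages coincide.
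\end{proof}

\begin{remark}\label{R:ext}\indent
\begin{enumerate}
\item Smoothness of $f$ was not used. By Tonelli's theorem, \eqref{main} holds for every Borel function $f\ge0$. It therefore holds for every Borel function $f$ such that one side of \eqref{main} is finite for $|f|$.
\item Other powers of the weights are handled in the same way. Let $a>-1$, and multiply \eqref{cone} by $(\sin\psi)^{a-1}$ and \eqref{plane} by $|\omega\cdot\beta|^{a-1}=\rho^{a-1}|\sin\theta|^{a-1}$. The measure $\rho^{a-1}d\omega$ is invariant under the same rotations, and its mass $M_a=2\pi^{n/2}\Gamma(\frac{a+1}2)/\Gamma(\frac{n+a-1}2)$ does not depend on $y$. Thus
$$
\frac1\pi\int\limits_0^\pi Cf(u,\beta,\psi)(\sin\psi)^a d\psi
=\frac1{M_a}\int\limits_{S^{n-1}}Rf(\omega,\omega\cdot u)\,|\omega\cdot\beta|^a d\omega .
$$
The case $a=0$ is the unweighted relation in \cite[Theorem 2]{Ter15}.
\end{enumerate}
\end{remark}

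\section{Inversion by Filtered Backprojection}\label{S:inv}
This section follows \cite{Ter15}. We use the classical Radon inversion formula \cite[Chapter II, Theorem 2.1]{Natt}: for $f\in\mathcal S(\R^n)$,
\begin{equation}\label{radon}
f(u)=\frac12(2\pi)^{1-n}I^{1-n}\int\limits_{S^{n-1}}Rf(\omega,\omega\cdot u)\,d\omega,
\end{equation}
where $I^{1-n}=(-\Delta)^{(n-1)/2}$ acts in $u$. We also note the following consequence of \eqref{cone}, with $c_n$ depending only on $n$:
\begin{equation}\label{bound}
|Cf(u,\beta,\psi)|\sin\psi\le c_n\sup_x\,(1+|x|)^n|f(x)| .
\end{equation}

\begin{corollary}[{\cite[Theorem 8]{Ter15}}]\label{C:fbp}
If $f\in\mathcal S(\R^n)$ and $u\in\R^n$, then
$$
f(u)=\frac{\Gamma^2(\frac{n+1}2)}{2\pi^n\Gamma(n)}\int\limits_{S^{n-1}}\int\limits_0^\pi I^{1-n}Cf(u,\beta,\psi)\sin\psi\,d\psi\,d\beta .
$$
\end{corollary}

\begin{proof}
Projecting two hemispheres onto $\omega^\perp$ shows that $\int_{S^{n-1}}|\omega\cdot\beta|\,d\beta$ is twice the volume of the unit ball of $\R^{n-1}$. So the mean of $|\omega\cdot\beta|$ is
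\begin{equation}\label{lambda0}
\lambda_0=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)},
\end{equation}
and integration of \eqref{main} in $\beta$ gives
\begin{equation}\label{mean}
\int\limits_{S^{n-1}}\int\limits_0^\pi Cf(u,\beta,\psi)\sin\psi\,d\psi\,d\beta=\pi\lambda_0\int\limits_{S^{n-1}}Rf(\omega,\omega\cdot u)\,d\omega .
\end{equation}
By \eqref{radon}, applying $I^{1-n}$ to the right side yields $(2\pi)^n\lambda_0f(u)$. The duplication formula $\Gamma(z)\Gamma(z+\frac12)=2^{1-2z}\sqrt\pi\,\Gamma(2z)$ turns $(2\pi)^{-n}\lambda_0^{-1}$ into the stated constant.

On the left, $I^{1-n}$ passes under the integral signs. Indeed, \eqref{bound} applied to the derivatives of $f$ bounds each $u$-derivative of the integrand uniformly. The extra factor $(-\Delta)^{1/2}$, present for even $n$, acts on a function $g$ with bounded derivatives as a multiple of the absolutely convergent integral $\int(2g(u)-g(u+x)-g(u-x))|x|^{-n-1}dx$.
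\end{proof}

\section{Relation with the Cosine Transform. Recovery of the Radon Data}\label{S:cos}
\begin{definition}
The cosine transform and the logarithmic cosine transform of $g\in C(S^{n-1})$ are
$$
\mathfrak Cg(\omega)=\frac1{|S^{n-1}|}\int\limits_{S^{n-1}}g(\beta)|\omega\cdot\beta|\,d\beta,\qquad
Lg(\omega)=\int\limits_{S^{n-1}}g(\beta)\log\frac1{|\omega\cdot\beta|}\,d\beta .
$$
The Funk transform $Fg(\omega)$ is the mean value of $g$ over $S^{n-1}\cap\omega^\perp$.
\end{definition}

Fix $u$, and put
$$
\varphi(\omega)=Rf(\omega,\omega\cdot u),\qquad G(\beta)=\int\limits_0^\pi Cf(u,\beta,\psi)\sin\psi\,d\psi .
$$
The function $\varphi$ is smooth and even, and Theorem \ref{T:main} says that $G=\pi\mathfrak C\varphi$. In \cite{Ter15}, this equation is solved by quoting Rubin's inversion formulas for $\mathfrak C$ \cite[Theorem 5.35]{Rubin15}. They involve the following polynomials in the Beltrami--Laplace operator:
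$$
P_r(\Delta_S)=4^{-r}\prod_{k=0}^{r-1}\big[-\Delta_S+(2k-1)(n-1-2k)\big].
$$
So that no part of the work is left in a citation, we verify these formulas directly. As in \cite{Rubin15}, this is done by comparing eigenvalues.

We use three standard facts about spherical harmonics (see e.g. \cite{Muller,Rubin15}). First, $-\Delta_S$ acts on harmonics of degree $m$ as the scalar $m(m+n-2)$. Second, every bounded operator on $C(S^{n-1})$ that commutes with $O(n)$ also acts on them as a scalar. Third, a smooth function is the sum of its harmonic components, and these decay faster than any power of $m$ in every $C^k$ norm.

\begin{lemma}\label{L:eig}
Let $\lambda_m$, $\mu_m$, $\nu_m$ be the eigenvalues of $\mathfrak C$, $F$, $L$ on harmonics of even degree $m$. Then $\lambda_0$ is given by \eqref{lambda0}, $\mu_0=1$, $\nu_2=-\pi^{n/2}/\Gamma(\frac n2+1)$, and
$$
\frac{\lambda_{m+2}}{\lambda_m}=-\frac{m-1}{m+n+1},\qquad
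\frac{\mu_{m+2}}{\mu_m}=-\frac{m+1}{m+n-1},\qquad
\frac{\nu_{m+2}}{\nu_m}=-\frac{m}{m+n},
$$
where $m\ge0$ in the first two formulas and $m\ge2$ in the third.
\end{lemma}
These eigenvalues are classical. Section \ref{S:aux} derives them from the divergence theorem.

\begin{theorem}[{\cite[Theorem 14]{Ter15}, \cite[Theorem 3]{KT16}}]\label{T:radon}
Let $f\in\mathcal S(\R^n)$, $u\in\R^n$ and $\omega\in S^{n-1}$. If $n$ is odd, then
\begin{equation}\label{odd}
Rf(\omega,\omega\cdot u)=\frac{-2\pi^{-n/2}}{\Gamma(\frac n2)}P_{(n+1)/2}(\Delta_S)LG(\omega)
+\frac{\Gamma(\frac{n+1}2)}{2\pi^{(n+1)/2}}\int\limits_{S^{n-1}}G(\beta)\,d\beta .
\end{equation}
If $n$ is even, then, with $F$ and $\Delta_S$ acting in $\omega$,
\begin{equation}\label{even}
Rf(\omega,\omega\cdot u)=\frac{-2^{n-1}}{\Gamma(n-1)}\int\limits_0^\pi P_{n/2}(\Delta_S)F(Cf)(u,\omega,\psi)\sin\psi\,d\psi .
\end{equation}
\end{theorem}

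\begin{proof}
Expand $\varphi$ in harmonics of even degree. All the operators may be applied to $G=\pi\mathfrak C\varphi$ term by term. The eigenvalue of $P_r(\Delta_S)$ in degree $m$ is
$$
p_m=4^{-r}\prod_{k=0}^{r-1}(m+2k-1)(m+n-1-2k).
$$
Whenever $p_m\ne0$, cancellation gives
$$
\frac{p_{m+2}}{p_m}=\frac{(m+2r-1)(m+n+1)}{(m-1)(m+n+1-2r)} .
$$

Let $2r=n+1$. Then $p_0=0$ and $p_2=\Gamma(\frac n2+1)\Gamma(\frac{n+3}2)/\sqrt\pi$. By Lemma \ref{L:eig}, for every even $m\ge2$,
$$
\pi p_m\nu_m\lambda_m=\pi p_2\nu_2\frac{\lambda_0}{n+1}=-\tfrac12\pi^{n/2}\Gamma(\tfrac n2).
$$
So the first term on the right of \eqref{odd} is $\varphi$ minus its mean value. By \eqref{mean}, the second term is the mean value of $\varphi$.

Let $2r=n$. Then $p_0=-\Gamma(\frac{n-1}2)\Gamma(\frac{n+1}2)/(2\pi)$. By Lemma \ref{L:eig} and the duplication formula, for every even $m\ge0$,
$$
\pi p_m\mu_m\lambda_m=\pi p_0\lambda_0=-2^{1-n}\Gamma(n-1).
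$$
Hence $P_{n/2}(\Delta_S)FG=-2^{1-n}\Gamma(n-1)\varphi$. To obtain \eqref{even}, move the operators under the integral that defines $G$. This is allowed by \eqref{bound}, because the derivatives of $Cf$ along rotations of $\beta$ are the cone transforms of the angular derivatives of $f$ about $u$, which are again Schwartz functions.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Ter15}, the last term of \eqref{odd} lacks the factor $\frac12$. The factor is necessary, as one sees by taking $f>0$ radial about $u$, so that $\varphi$ is a positive constant. It is present in \cite[Theorem 3]{KT16}.
\end{remark}

\section{Proof of the Auxiliary Lemma}\label{S:aux}
Put $z=x_1+ix_2$. The harmonic polynomial $z^m$ equals $1$ at $e_1$. Evaluating its three transforms at $e_1$, we get
$$
|S^{n-1}|\lambda_m=\int\limits_{S^{n-1}}|x_1|z^m\,dS,\qquad
\nu_m=\int\limits_{S^{n-1}}z^m\log\frac1{|x_1|}\,dS,
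$$
while $\mu_m$ is the mean of $(ix_2)^m$ over the equator $S^{n-1}\cap\{x_1=0\}$. This gives $\lambda_0$ and $\mu_0$.

Let $K(t)$ be $|t|$ or $\log(1/|t|)$, and consider the vector field
$$
V=K(x_1)\,z^m\,\big(x_1,\ i(x_1+z),\ 0,\dots,0\big).
$$
It satisfies $V\cdot x=Kz^{m+2}$ and $\operatorname{div}V=(x_1K'-mK)z^m$. Apply the divergence theorem to the part of the unit ball $B$ where $|x_1|>\varepsilon$. The flux through the flat faces is $O(\varepsilon K(\varepsilon))$, so letting $\varepsilon\to0$ gives
\begin{equation}\label{div}
\int\limits_{S^{n-1}}K(x_1)z^{m+2}\,dS=\int\limits_B\big(x_1K'(x_1)-mK(x_1)\big)z^m\,dx .
\end{equation}

If $K(t)=|t|$, the integrand on the right is $(1-m)|x_1|z^m$, which is homogeneous of degree $m+1$. Polar coordinates give $\lambda_{m+2}=(1-m)\lambda_m/(m+n+1)$.

If $K(t)=\log(1/|t|)$, then $x_1K'=-1$. For $m=0$, \eqref{div} says that $\nu_2$ is minus the volume of $B$. For $m\ge2$, the function $z^m$ has mean zero on the sphere, and $K(st)=K(t)-\log s$ for $s>0$. Polar coordinates now give $\nu_{m+2}=-m\nu_m/(m+n)$.

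Finally, the divergence theorem for the field $x_2^{m+1}e_2$ in the unit ball of the hyperplane $x_1=0$ gives
$$
\int\limits_{S^{n-2}}x_2^{m+2}\,dS=\frac{m+1}{m+n-1}\int\limits_{S^{n-2}}x_2^m\,dS,
$$
which is the recursion for $\mu_m$. Lemma \ref{L:eig} is proved.\qed

\section{Conclusions and Remarks}
The relation between the cone and Radon transforms holds because it holds separately on each line parallel to the axis. We close with two comments.
\begin{itemize}
\item The proof explains every factor in \eqref{main}. The weights $\sin\psi$ and $|\omega\cdot\beta|$ are Jacobians of one projection, and $\pi$ and $|S^{n-1}|$ are the total masses of the two parameter spaces. This is why no special functions and no distinction between dimensions occur.
\item Theorems \ref{T:main} and \ref{T:radon} and Corollary \ref{C:fbp} are due to Terzioglu, and the inversion formulas for $\mathfrak C$ are due to Rubin. The second part of Remark \ref{R:ext} is a Euclidean form of \cite[Theorem 5.5]{Rubin15}. We are not aware of an earlier appearance of the argument of Section \ref{S:rel}, although we have not examined the full texts of \cite{Pal,TKK,Ter19,Ter20,Ter23}.
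\end{itemize}

\begin{thebibliography}{99}
\bibitem{BBT} A. Baci, G. Bonnet and C. Th\"ale, Weak convergence of the intersection point process of Poisson hyperplanes, arXiv:2007.06398.
\bibitem{Basko} R. Basko, G. L. Zeng and G. T. Gullberg, Application of spherical harmonics to image reconstruction for the Compton camera, \emph{Phys. Med. Biol.} 43 (1998), 887--894.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{JT} J. Jones and F. Terzioglu, An analytic inversion formula for the $n$-dimensional cylindrical Radon transform, arXiv:2606.21673.
\bibitem{KT16} P. Kuchment and F. Terzioglu, Three-dimensional image reconstruction from Compton camera data, \emph{SIAM J. Imaging Sci.} 9 (2016); arXiv:1604.03805.
\bibitem{KT17} P. Kuchment and F. Terzioglu, Inversion of weighted divergent beam and cone transforms, \emph{Inverse Probl. Imaging} 11 (2017); arXiv:1612.06772.
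\bibitem{Muller} C. M\"uller, \emph{Spherical Harmonics}, Lecture Notes in Math. 17, Springer, 1966.
\bibitem{Natt} F. Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, 2001.
\bibitem{Pal} V. Palamodov, Reconstruction from cone integral transforms, \emph{Inverse Problems} 33 (2017), 104001.
\bibitem{Rubin15} B. Rubin, \emph{Introduction to Radon Transforms}, Cambridge University Press, 2015.
\bibitem{Rubin22} B. Rubin, The Fourier transform approach to inversion of $\lambda$-cosine and Funk transforms on the unit sphere, \emph{Proc. Amer. Math. Soc.} 150 (2022), 2037--2047; arXiv:2005.03607.
\bibitem{Smith} B. Smith, Reconstruction methods and completeness conditions for two Compton data models, \emph{J. Opt. Soc. Amer. A} 22 (2005), 445--459.
\bibitem{Ter15} F. Terzioglu, Some inversion formulas for the cone transform, \emph{Inverse Problems} 31 (2015); arXiv:1504.00344. Statement numbers refer to the arXiv version.
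\bibitem{Ter19} F. Terzioglu, Some analytic properties of the cone transform, \emph{Inverse Problems} 35 (2019), 034002.
\bibitem{Ter20} F. Terzioglu, Exact inversion of an integral transform arising in Compton camera imaging, \emph{J. Med. Imaging} 7 (2020), 032504.
\bibitem{Ter23} F. Terzioglu, Recovering a function from its integrals over conical surfaces through relations with the Radon transform, \emph{Inverse Problems} 39 (2023).
\bibitem{TKK} F. Terzioglu, P. Kuchment and L. Kunyansky, Compton camera imaging and the cone transform: a brief overview, \emph{Inverse Problems} 34 (2018), 054002.
\end{thebibliography}
\end{document}
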